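\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On compactifications and the small transfinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional separable metrizable space has a metrizable compactification of the same dimension, but, as Luxemburg showed, this fails for the small transfinite inductive dimension ind. We prove that every separable metrizable space with $\ind =\alpha$ has a metrizable compactification with $\ind \leq \alpha+1$. We also construct, for each infinite countable ordinal $\alpha$, a space for which $\alpha+1$ cannot be lowered. This determines the possible increase of ind under compactification and confirms, with a better bound, a conjecture of Luxemburg.
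\end{abstract}

\maketitle

\section{Introduction}

All our spaces, compactifications included, are separable and metrizable. The transfinite extensions of the small and the large inductive dimension are denoted by ind and Ind, cf. \cite{E2}, Ch.~7.

By a classical theorem of Hurewicz \cite{Hu}, each finite-dimensional space has a compactification of the same dimension. A space whose transfinite dimension ind is defined has a compactification for which ind is also defined, cf. \cite{E2}, 7.2.19 and 7.2.21. For a countable ordinal $\alpha$, let $\psi(\alpha)$ be the least ordinal such that every space with $\ind=\alpha$ has a compactification with $\ind\leq\psi(\alpha)$. The universal spaces constructed by R.~Pol \cite{P1} show that $\psi(\alpha)$ is countable.

Luxemburg \cite{Lu2} proved that a space for which Ind is defined has a compactification preserving ind, but that $\psi(\lambda)>\lambda$ for every countable limit ordinal $\lambda$. He conjectured that $\psi(\lambda+p)\leq\lambda+2p+1$ for $p=0,1,2,\ldots$ For the problem of evaluating $\psi$, cf. also \cite{P2}, \cite{E2}, sec.~7.2, and Chatyrko \cite{Ch}, where compactifications with prescribed, sufficiently large, values of ind are constructed. We are not aware of an infinite $\alpha$ for which $\psi(\alpha)$ has been determined.

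We shall show that $\psi(\alpha)=\alpha+1$ for all infinite countable $\alpha$. The upper estimate, which contains Luxemburg's conjecture, holds in the following form.

\begin{thm}
Every space $X$ with $\ind X=\alpha\geq\omega$ embeds in a compactum in which any two disjoint closed sets can be separated by a partition $L$ with $\ind L\leq\alpha$. In particular, $X$ has a compactification with $\ind\leq\alpha+1$.
\end{thm}

The usual sum theorem fails for the transfinite dimension ind, so one cannot afford partitions pieced together from the boundaries of many neighbourhoods. We get around this with hereditarily indecomposable partitions, in which a single boundary at a time suffices. The remainder of our compactification is assembled from finite-dimensional perfect monotone images of open sets in the Hilbert cube, obtained from the Bing maps of Levin \cite{Le} and Krasinkiewicz \cite{Kr}.

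The same tools give the lower estimate, which extends Luxemburg's result from the limit ordinals to all infinite ones.

\begin{thm}
For each countable ordinal $\alpha\geq\omega$ there is a space $X$ with $\ind X=\alpha$, locally compact at all points but one, which has no compactification with $\ind\leq\alpha$.
\end{thm}

Some consequences for universal spaces and for the dimension Ind are indicated in Comments 5.1 and 5.2.

\section{Some background and auxiliary results}

\subsection{The dimensions ind and Ind.}
We equip the Hilbert cube $Q=[0,1]^{\bbN}$ with the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$. The closed balls $B(x,r)$ in $Q$ are convex. An inequality $\Ind E\geq\xi$ is understood to hold also when $\Ind E$ is not defined.

Besides the sum and decomposition theorems for finite dimension, we shall use the following facts.

\smallskip
(D1) If $E\subset Q$ has the dimension ind, each point of $E$ has arbitrarily small open neighbourhoods $U$ in $Q$ with $\ind(E\cap\Fr U)<\ind E$. If $M,A,B$ are closed in a space $Y$ and $A\cap B=\emptyset$, then each partition in $M$ between $A\cap M$ and $B\cap M$ contains the trace on $M$ of a partition in $Y$ between $A$ and $B$. Cf. \cite{E2}, Lemma 1.2.9.

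(D2) If $E\subset Q$ and $\dim E\leq r$, any cover of $E$ by open sets in $Q$ is refined by a countable cover of $E$ by open sets in $Q$ such that each point of $Q$ is in at most $r+1$ of them.

(D3) The limit of an inverse sequence of spaces of dimension $\leq c$ has dimension $\leq c$, cf. \cite{E2}, 1.13.4.

(D4) Light perfect maps, i.e., perfect maps with zero-dimensional fibers, do not lower ind, cf. \cite{PP}, 2.1.

(D5) If $A_1,A_2$ are closed and $\Ind A_i\leq\lambda+n_i$, where $\lambda$ is a limit ordinal and $n_i<\omega$, then $\Ind(A_1\cup A_2)\leq\lambda+n_1+n_2+1$. This is Levshenko's sum theorem, cf. \cite{E2}, sec.~7.2.

\smallskip
Let $\kappa(\omega)=\omega$, $\kappa(\beta+1)=\kappa(\beta)+\omega$, and let $\kappa$ be continuous at the limit ordinals. In a compactum with $\ind\leq\beta$, any two disjoint closed sets are separated by a partition which is a finite union of compacta with $\ind<\beta$. Hence (D5) gives, by induction, the following estimate (cf. \cite{Lu1}, where the sharp bound for Ind in terms of ind was found).

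\smallskip
(D6) If $\beta\geq\omega$, a compactum with $\ind\leq\beta$ has $\Ind\leq\kappa(\beta)$, and a union of $s$ such compacta has $\Ind\leq\kappa(\beta)+s-1$.

\subsection{Bing compacta.}
Let us recall that each point of a non-trivial continuum lies in arbitrarily small non-trivial subcontinua, and that each neighbourhood of a component of a compactum contains a closed-and-open neighbourhood of this component.

A compactum is a Bing compactum if, of any two intersecting continua in it, one contains the other.

\smallskip
(B1) For any compactum $E$, the functions all of whose fibers are Bing compacta form a residual set in $C(E,\bbR)$, cf. \cite{Le}, \cite{Kr}.

(B2) If $p$ maps a continuum $C$ into a Bing compactum, then each continuum $H\subset p(C)$ is the image of a subcontinuum of $C$, cf. \cite{Co}.

\smallskip
For (B2), take an increasing arc of continua $C_t$ from a point of $p^{-1}(H)$ to $C$. The nonempty closed sets $\{t:p(C_t)\subset H\}$ and $\{t:H\subset p(C_t)\}$ cover the interval, so they intersect.

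We shall call a point of a space $T$ \emph{$\beta$-regular} in $T$ if it has arbitrarily small neighbourhoods in $T$ (not necessarily open) whose boundaries have $\ind<\beta$. Thus $\ind T\leq\beta$ means that all points of $T$ are $\beta$-regular.

\begin{lem}
Let $T$ be a Bing compactum.

{\rm (a)} Let $y\in C\subset N$, where $C$ is a continuum and $N$ is open in $T$, and let $G$ be an open set which meets $C$, with $y\notin\overline{G}$. Then $y$ has a closed neighbourhood $S\subset N$ with $\Fr S\subset\Fr G$.

{\rm (b)} If each non-trivial continuum in $T$ contains a point $\beta$-regular in $T$, then $\ind T\leq\beta$.
\end{lem}

\begin{proof}
(a) The component of $y$ in $T\setminus G$ does not contain $C$, so it is contained in $C$. Let $S\subset N$ be a closed-and-open subset of $T\setminus G$ containing this component.

(b) Let $N$ be an open neighbourhood of $y$. If the component of $y$ in $T$ is trivial, $N$ contains a closed-and-open neighbourhood of $y$. Otherwise, take a non-trivial continuum $C$ with $y\in C\subset N$, and a $\beta$-regular point $x\in C$. If $x\neq y$, apply (a) to an open neighbourhood $G$ of $x$ with $y\notin\overline{G}$ and $\ind\Fr G<\beta$.
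\end{proof}

\subsection{Collapsing small continua.}
Decompositions of Bing compacta into continua of a given size go back to Kelley \cite{Ke}, cf. \cite{St}, \cite{Le} for the use of Bing compacta in dimension theory. We need a variant with a locally finite-dimensional quotient.

A \emph{gauge} on an open set $V'\subset Q$ is a positive $1$-Lipschitz function $\delta$ on $V'$ with $B(x,\delta(x))\subset V'$ for all $x$. Each open cover of $V'$ is refined by the balls $B(x,\delta(x))$ of some gauge.

Let us fix nonempty open sets $V\subset V'$ in $Q$, a countable locally finite open cover $\cO$ of $V'$, and a gauge $\delta$ on $V'$ whose balls refine $\cO$. A set $W\subset V$ is \emph{small} if $\diam W\leq\delta(x)$ for all $x\in W$.

\begin{lem}
There are a perfect surjection $q:V\to P$ with connected fibers, a perfect map $f:P\to[0,\infty)$ and continuous functions $\lambda_O:P\to[0,1]$, $O\in\cO$, such that

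{\rm (i)} the functions $\lambda_O\circ q$ form a partition of unity on $V$, and the closed support of $\lambda_O\circ q$ in $V$ is contained in $O$;

{\rm (ii)} the set of points in $P$ at which at most $c$ functions $\lambda_O$ are positive has dimension $\leq c$; in particular, compact sets in $P$ are finite-dimensional;

{\rm (iii)} if $f$ is constant on a non-trivial continuum $H\subset P$, then $q^{-1}(H)$ is the only continuum mapped by $q$ onto $H$, and it is not small.
\end{lem}

\begin{proof}
Let $g_0:V\to[1,\infty)$ be perfect. The restriction of bounded continuous functions on $V$ to a compact set is an open map of the function spaces. Applying (B1) to an exhausting sequence of compact sets, we get a function $u$ with $|u|<1$ such that the fibers of the perfect map $g=g_0+u$ are Bing compacta.

Let $z\sim z'$ if $z$ and $z'$ lie in a small continuum, possibly trivial, contained in a fiber of $g$. Since intersecting continua in a fiber of $g$ are comparable, this is an equivalence relation. It is closed, as $g$ is perfect and limits of small continua in a compact subset of $V$ are small. The saturation of a compact set is compact. Hence the quotient map is perfect and $V/{\sim}$ is metrizable. The class of $z$ is contained in $B(z,\delta(z))$, and so in a member of $\cO$. Therefore the open sets of classes contained in $O$, $O\in\cO$, cover $V/{\sim}$. This yields a partition of unity $(\mu_O)$ on $V$, constant on the classes, with the support of $\mu_O$ in $O$.

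The map $(g,(\mu_O)):V\to[0,\infty)\times[0,1]^{\cO}$ is perfect. Let $q:V\to P$ and $(f,(\lambda_O))$ be its monotone and light factors, cf. \cite{E1}, 6.2.22. Then (i) holds. The set in (ii) is $\sigma$-compact, and each of its compact subsets is mapped lightly to the product of $\bbR$ and a polyhedron of dimension $\leq c-1$. This gives (ii), by (D4).

Let $H$ be as in (iii) and let $C$ be a continuum with $q(C)=H$. For $t\in H$, the continua $C$ and $q^{-1}(t)$ intersect and lie in one fiber of $g$, and $C\not\subset q^{-1}(t)$. So $q^{-1}(t)\subset C$, and $C=q^{-1}(H)$. Finally, $q$ is constant on each small continuum in a fiber of $g$, hence $C$ is not small.
\end{proof}

\subsection{Generic partitions.}
We keep the notation of 2.3. A continuum $H\subset P$ is \emph{$\eta$-rigid} if no small continuum is mapped by $q$ onto $H$, and any two continua mapped by $q$ onto $H$ are at Hausdorff distance less than $\eta$.

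Let $P$ be a subspace of a compactum $K$. We say that a compact set $L\subset K$ is \emph{generic} for $P$ if $L$ is a Bing compactum and each non-trivial continuum in $L\cap P$ contains, for every $\eta>0$, an $\eta$-rigid continuum.

\begin{lem}
Let a compactum $K$ contain countably many spaces $P_n$, each provided by Lemma 2.2. Then any two disjoint closed sets in $K$ are separated by a partition which is generic for all $P_n$.
\end{lem}

\begin{proof}
Let us fix a metric on $K$, one of the spaces $P=P_n$, a compact set $D\subset P$ and $r,\eta>0$. We shall check that the set of $v\in C(K,\bbR)$ such that each continuum in $D\cap v^{-1}(0)$ of diameter $\geq r$ contains an $\eta$-rigid continuum has dense interior. Then, by (B1), the set $v^{-1}(0)$ is generic for a residual set of functions $v$. It remains to choose such a $v$ negative on one of the two closed sets and positive on the other.

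Let $u\in C(K,\bbR)$ and $e>0$. Pick $\sigma\in(0,r]$ such that $u$ varies by less than $e/2$ on sets of diameter $\leq\sigma$. As $q^{-1}(D)$ is compact, the continua in $D$ which are not $\eta$-rigid form a compact set in the hyperspace. By (iii), there is therefore $\tau>0$ such that each continuum in $D$ of diameter $\sigma$, on which $f$ varies by at most $\tau$, is $\eta$-rigid.

Let $\tilde f$ be a continuous extension of $f\mid D$ over $K$, let $u'=u+e\cos(2\pi\tilde f/\tau)$, and let $\|v-u'\|<e/2$. A continuum in $D\cap v^{-1}(0)$ of diameter $\geq r$ contains a continuum $H$ of diameter $\sigma$. On $H$ the function $e\cos(2\pi f/\tau)=u'-u$ varies by less than $3e/2$. Hence the interval $f(H)$ has length less than $\tau$, and $H$ is $\eta$-rigid.
\end{proof}

\subsection{Neighbourhoods in generic partitions.}
Let $q:V\to P$ be as in 2.3, and let $P$ be a closed subset of an open set $K'$ in a compactum $K$. Assume that $Z\subset K'\times V$ is a set whose projection $p:Z\to K'$ is perfect, with
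$$p^{-1}(t)=\{t\}\times q^{-1}(t)\ \text{ for }t\in P,\qquad p^{-1}(t)\text{ a singleton for }t\in K'\setminus P.$$
Let $\pi:Z\to V$ be the other projection.

\begin{lem}
Let $T$ be a closed subset of a set generic for $P$, let $y$ be a point of a non-trivial continuum in $T\cap P$, and let $N$ be an open neighbourhood of $y$ in $K$ with $\overline{N}\subset K'$.

{\rm (a)} If $\pi(p^{-1}(T\setminus P))$ is contained in a small closed subset $W$ of $V$, then $y$ has a neighbourhood $S\subset N$ in $T$ with finite-dimensional boundary.

{\rm (b)} Let $G_1,\ldots,G_r$ be open sets in $V$ covering $\pi(p^{-1}(\overline{N}))$, let $W_i\supset G_i$ be small closed subsets of $V$, and let $D_i^0,D_i^1$ be disjoint open sets in $K$ such that
$$\pi(p^{-1}(D_i^0))\cap G_i=\emptyset,\qquad\pi(p^{-1}(D_i^1))\subset W_i.$$
Then $y$ has a neighbourhood $S\subset N$ in $T$ whose boundary is disjoint from $D_i^0\cup D_i^1$ for some $i$.
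\end{lem}

\begin{proof}
Let $H_0\subset T\cap P\cap N$ be a non-trivial continuum containing $y$. We set $E=p^{-1}(y)$, $\Lambda=p^{-1}(T\cap\overline{N})$, and $\Lambda_W=\Lambda\cap\pi^{-1}(W)$ for a small closed set $W$. These sets are compact. Let us check that
\smallskip\begin{enumerate}
\item[(1)] each component of $\Lambda_W$ which meets $p^{-1}(H_0)$ lies in a fiber of $p$.
\end{enumerate}
\smallskip
Indeed, let $C$ be such a component and suppose that $p(C)$ is non-trivial. The continua $p(C)$ and $H_0$ are comparable, so their intersection contains a $1$-rigid continuum $H$. By (B2), $H=p(C')$ for a continuum $C'\subset C$. But then $\pi(C')\subset W$ is a small continuum mapped by $q$ onto $H$, which is impossible.

(a) By (1), there is a closed-and-open set $Y$ in $\Lambda_W$ with $E\cap\Lambda_W\subset Y\subset p^{-1}(N)$. Let $N'\subset N$ be a closed neighbourhood of $y$ in $T$ disjoint from $p(\Lambda_W\setminus Y)$, and let $S=N'\cup p(Y)$. Each point of $(T\cap N)\setminus P$ is in exactly one of the sets $p(Y)$, $p(\Lambda_W\setminus Y)$. Hence
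$$S\setminus P=(T\cap N)\setminus\bigl(P\cup p(\Lambda_W\setminus Y)\bigr)$$
is open in $T$. The boundary of the compact set $S$ is thus a compact subset of $P$, and it is finite-dimensional by (ii).

(b) Let $H\subset H_0\setminus\{y\}$ be a non-trivial continuum. For $w\in p^{-1}(H)$, choose $i$ with $\pi(w)\in G_i$ and, using (1), a closed-and-open set $Y$ in $\Lambda_{W_i}$ which contains $w$ and misses $E$. The set $Y'=Y\cap\pi^{-1}(G_i)$ is an open neighbourhood of $w$ in $\Lambda$. Let $Y'_1,\ldots,Y'_s$ be sets of this form covering $p^{-1}(H)$, and let $C_j$ be the component of $\Lambda\setminus Y'_j$ containing the continuum $E$. We claim that
\smallskip\begin{enumerate}
\item[(2)] $p(C_j)\subset H_0$ for some $j$.
\end{enumerate}
\smallskip
Otherwise $H_0\subset p(C_j)$ for all $j$. Let us identify $p^{-1}(H)$ with $q^{-1}(H)$, and choose $\eta>0$ such that each $\eta$-ball in this compactum lies in some $Y'_j$. Let $H'\subset H$ be $\eta$-rigid. By (B2), there are continua $C'_j\subset C_j$ mapped onto $H'$. The $\eta$-ball about a point of $C'_1$ meets all the sets $C'_j$ and lies in some $Y'_j$. This contradicts $C_j\cap Y'_j=\emptyset$.

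Let us fix $j$ as in (2) and let $Y,Y',D^0,D^1$ be the corresponding sets. There is a closed-and-open set $R$ in $\Lambda\setminus Y'$ with $E\subset R\subset p^{-1}(N)$. We set
$$\tilde S=R\setminus\bigl(Y\cap p^{-1}(D^1)\bigr),\qquad S=p(\tilde S).$$
The set $R\setminus Y$ is open in $\Lambda$ and contains $E$, so $S$ is a neighbourhood of $y$ in $T$. Moreover, $\overline{S}\subset p(R)\subset N$.

The set $p^{-1}(T\cap N\cap D^0)$ misses $Y'$, so $\tilde S$, which agrees with $R$ there, has a closed-and-open trace on it. The set $p^{-1}(T\cap N\cap D^1)$ lies in $\Lambda_{W_i}$, so $Y$ has a closed-and-open trace on it, and so does $\tilde S$, which agrees with $R\setminus Y$ there. Since $p$ is closed and has connected fibers, the traces of $S$ on $T\cap N\cap D^0$ and on $T\cap N\cap D^1$ are relatively closed-and-open. Hence the boundary of $S$ in $T$ misses $D^0\cup D^1$.
\end{proof}

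\section{Proof of Theorem 1.1}

We may assume that $X\subset Q$. We shall define open sets $Q=V_0\supset V_1\supset\cdots\supset X$, gauges $\varepsilon_m$ on $V_m$ with $\varepsilon_0=1$, and maps $q_m:V_m\to P_m$, $m\geq1$, as in 2.3. The required compactum will be the union of the spaces $P_m$, their inverse limit, and one more point. We write $B_m(z)=B(z,\varepsilon_m(z))$.

To keep track of successive partitions in $X$ we shall also define countably many \emph{labels}. A label $a$ has a level $\ell(a)\in\{0,1,\ldots\}$ and carries a finite family $\cF_a$ of compact sets in $Q$, with a distinguished member $F_a$. We set
$$A_a=\bigcap\cF_a,\qquad|a|=\ind(X\cap A_a).$$
The only label $o$ of level $0$ has $\cF_o=\{Q\}$, so $|o|=\alpha$. We shall make sure that
\smallskip\begin{enumerate}
\item[(1)] each compact set in $V_n$ meets $F_a$ for only finitely many labels $a$ of level $n$.
\end{enumerate}
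\smallskip
Let $m\geq1$, and assume that the objects of levels less than $m$ are defined. Their labels will be called \emph{old}.

\medskip
\emph{The cover $\cO_m$.} For $x\in X$, let $r(x)$ be the least $|a|$ such that $a$ is old and $x\in A_a$. By (1), there is an open neighbourhood $N(x)\subset B(x,\varepsilon_{m-1}(x)/10)$ of $x$ which, for each old $a$ with $x\notin A_a$, misses some member of $\cF_a$. For finite $r$, the set $X_r=\{x:r(x)=r\}$ has dimension $\leq r$, and we apply (D2) to its cover $\{N(x):x\in X_r\}$. The points with infinite $r(x)$ are covered by countably many of their neighbourhoods $N(x)$.

Let $V'_m$ be the union of all the open sets so obtained, and let $\cO_m$ be a locally finite open shrinking of this indexed cover of $V'_m$, with the empty members omitted. Then $X\subset V'_m\subset V_{m-1}$, and
\smallskip\begin{enumerate}
\item[(2)] if $z\in O\in\cO_m$, then $O\subset B(z,\varepsilon_{m-1}(z)/4)$;
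\item[(3)] if $a$ is old and $|a|<\omega$, then each point is in at most $c(a)=\frac12(|a|+1)(|a|+2)$ of those members of $\cO_m$ which meet all members of $\cF_a$.
\end{enumerate}
\smallskip
Indeed, if a subset of $N(x)$ meets all members of $\cF_a$, then $x\in A_a$ and $r(x)\leq|a|$. So the sets counted in (3) come from the covers of the sets $X_r$ with $r\leq|a|$.

Let $\delta_m\leq\varepsilon_{m-1}$ be a gauge on $V'_m$ whose balls refine $\cO_m$.

\medskip
\emph{The set $V_m$ and the maps $q_m$, $h_m$.} A \emph{cell} of level $m$ is an open set in $Q$ contained in a ball $B(u,\delta_m(u)/9)$ with $u\in V'_m$. For an old $a$ with $|a|\geq\omega$, a cell $U$ of level $m$ is an \emph{$a$-cell} if
$$\ind(X\cap A_a\cap\Fr U)<|a|.$$
The points of $V'_m$ which do not lie in two $a$-cells with disjoint boundaries form a closed subset of $V'_m$, contained in $A_a\setminus X$ by (D1). Let $V_m$ be obtained from $V'_m$ by removing these sets, for all such $a$. By (1), $V_m$ is open, and it contains $X$.

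Lemma 2.2, applied to $V_m\subset V'_m$, $\cO_m$ and $\delta_m$, provides $q_m:V_m\to P_m$, $f_m:P_m\to[0,\infty)$ and functions $\lambda_O$, $O\in\cO_m$. The corresponding small sets will be called $m$-small. We pick points $x_O\in O$ and set
$$g_m=f_m\circ q_m,\qquad h_m(z)=\sum_{O\in\cO_m}\lambda_O(q_m(z))\,x_O\quad\text{for }z\in V_m.$$
By (2) and the convexity of balls, $d(z,h_m(z))\leq\varepsilon_{m-1}(z)/4$. Thus $h_m$ maps $V_m$ to $V_{m-1}$, and it is constant on the fibers of $q_m$. Let $h_{n,m}=h_{n+1}\circ\cdots\circ h_m:V_m\to V_n$, with $h_{m,m}$ the identity. We also fix a complete metric $d_m\geq d$ on $V_m$.

\medskip
\emph{The labels of level $m$.} Let $k\geq-1$ be an integer, and let $a$ be an old label such that
\smallskip\begin{enumerate}
\item[(4)] $|a|\geq\omega$ and $F_a\cap g_m^{-1}([k-1,k+3])\neq\emptyset$.
\end{enumerate}
\smallskip
By (1), for each $k$ there are only finitely many such $a$. We choose a finite family $\cU_m(a,k)$ of $a$-cells such that each point of the compact set $g_m^{-1}([k,k+2])$ lies in two of them with disjoint boundaries. Every $U\in\cU_m(a,k)$ gives a label $b=(a,m,k,U)$ of level $m$, a \emph{successor} of $a$, with
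$$F_b=Q\setminus\{z\in V_m:g_m(z)<k-1\},\qquad\cF_b=\cF_a\cup\{\Fr U,F_b\}.$$
Then $|b|<|a|$, and (1) holds for $n=m$.

\medskip
\emph{The gauge $\varepsilon_m$.} We choose a gauge $\varepsilon_m\leq\delta_m/9$ on $V_m$ such that, for all $z\in V_m$,
\smallskip\begin{enumerate}
\item[(5)] $g_m$ varies by at most $1$ on $B_m(z)$, and $B_m(z)\subset O$ whenever $\lambda_O(q_m(z))>0$;
\item[(6)] if $\cU_m(a,k)$ is defined and $g_m(z)\in[k,k+2]$, then $B_m(z)$ lies in two members of $\cU_m(a,k)$ with disjoint boundaries;
\item[(7)] $h_{n,m}(B_m(z))$ has $d_n$-diameter $\leq2^{-m}$ for $1\leq n\leq m$.
\end{enumerate}
\smallskip
The supports of the functions $\lambda_O\circ q_m$ and the sets $g_m^{-1}([k,k+2])$ form locally finite closed families in $V_m$, so these conditions hold once the balls $B_m(z)$ refine a suitable open cover. This ends the inductive step. Notice that $\varepsilon_m\leq9^{-m}$. Since $\varepsilon_{m-1}(h_m(z))\geq\frac34\varepsilon_{m-1}(z)$ and $\frac14+\frac19<\frac34$, we have also
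\smallskip\begin{enumerate}
\item[(8)] $B_m(z)\subset B_{m-1}(h_m(z))$ for $z\in V_m$.
\end{enumerate}
\smallskip
We shall need one more property of the cells:
\smallskip\begin{enumerate}
\item[(9)] if $U$ is a cell of level $m\geq n\geq1$, there is an $n$-small closed set $W_n(U)$ in $V_n$ containing each $z\in V_n$ with $B_n(z)\cap\overline{U}\neq\emptyset$.
\end{enumerate}
\smallskip
Indeed, let $U\subset B(u,\delta_m(u)/9)$. As $\delta_m(u)\leq\delta_n(u)$, any such $z$ satisfies $d(z,u)\leq(\delta_n(z)+\delta_n(u))/9$, and hence $d(z,u)\leq\delta_n(u)/4$. We can take $W_n(U)=V_n\cap B(u,\delta_n(u)/3)$.

\medskip
\emph{The compactum $K$.} Let $P_n\cup\{\infty\}$ be the one-point compactification of the locally compact space $P_n$, the point $\infty$ being isolated if $P_n$ is compact. Let $K$ consist of the points $y\in\prod_{n\geq1}(P_n\cup\{\infty\})$ such that, for all $n$ and $z\in V_{n+1}$,
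$$y_{n+1}=q_{n+1}(z)\quad\text{implies}\quad y_n=q_n(h_{n+1}(z)).$$
In this situation we write $z_n(y)=h_{n+1}(z)$. This point is a continuous function of $y_{n+1}\in P_{n+1}$, and therefore $K$ is compact.

The open sets $K^n=\{y\in K:y_n\neq\infty\}$ decrease. Let $K^\infty$ be their intersection. The map $y\mapsto y_n$ identifies $K^n\setminus K^{n+1}$ with $P_n$, and $K$ is the disjoint union of $K^\infty$, the sets $P_n$ and the point $(\infty,\infty,\ldots)$. The assumptions of 2.5 are satisfied by $q_n$, $K'=K^n$ and
$$Z_n=\{(y,z)\in K^n\times V_n:\ q_n(z)=y_n,\text{ and }z=z_n(y)\text{ if }y\in K^{n+1}\}.$$
The function $\varphi_n:K\to[0,\infty]$, equal to $f_n(y_n)$ on $K^n$ and to $\infty$ elsewhere, is continuous.

Let $\Gamma_n(y)=\bigcup\{B_n(z):q_n(z)=y_n\}$ for $y\in K^n$, let $\Gamma_n(y)=Q$ otherwise, and let $\Gamma(y)=\bigcap_n\Gamma_n(y)$. The sets $\Gamma_n(y)$ are continua, the graph of each $\Gamma_n$ is closed in $K\times Q$, and by (8),
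\smallskip\begin{enumerate}
\item[(10)] $\Gamma_{n+1}(y)\subset B_n(z_n(y))\subset\Gamma_n(y)$ for $y\in K^{n+1}$.
\end{enumerate}
\smallskip
It follows that $\Gamma$ is upper semicontinuous, its values are continua, $\Gamma=\Gamma_n$ on $P_n$, and
\smallskip\begin{enumerate}
\item[(11)] $\Gamma(y)\cap B_n(z)\neq\emptyset$ for $(y,z)\in Z_n$.
\end{enumerate}
\smallskip
For $U$ open in $Q$, the sets
$$U^0=\{y:\Gamma(y)\cap\overline{U}=\emptyset\},\qquad U^1=\{y:\Gamma(y)\subset U\}$$
are open in $K$ and disjoint. If $y\notin U^0\cup U^1$, the continuum $\Gamma(y)$ meets $\Fr U$.

For $y\in K^\infty$ the set $\Gamma(y)$ is a singleton $\{\gamma(y)\}$, and $\gamma:K^\infty\to Q$ is continuous. By (7) and (10), $z_n(y)=\lim_mh_{n,m}(\gamma(y))$, so $\gamma$ is injective.

Let us check that $X$ embeds in $K$. For $x\in X$, both $x$ and $h_{m+1}(x)$ are in $B_m(h_{m+1}(x))$, by (8). Hence, by (7), the maps $h_{n,m}\mid X$ converge uniformly in the complete metric $d_n$ to a continuous map $e_n:X\to V_n$, with $d(e_n(x),x)\leq2^{1-n}$ and $h_{n+1}\circ e_{n+1}=e_n$. Then $e=(q_n\circ e_n)_n$ maps $X$ continuously to $K^\infty$, and $z_n(e(x))=e_n(x)$. By (10), $\gamma(e(x))=x$, so $e$ is an embedding.

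\medskip
\emph{The dimension of partitions in $K$.} We associate with the labels compact sets $K_a\subset K$, letting $K_o=K$ and, for $b=(a,m,k,U)$,
$$K_b=\{y\in K_a:\ \Gamma(y)\cap\Fr U\neq\emptyset,\ \varphi_m(y)\geq k\}.$$
From (5), by induction on the level, we get
\smallskip\begin{enumerate}
\item[(12)] if $m>\ell(a)$ and $y\in K_a\cap K^m$, then $\Gamma(y)$ is contained in $F_a$ and meets all members of $\cF_a$.
\end{enumerate}
\smallskip
In view of (4) and (5), this implies that
\smallskip\begin{enumerate}
\item[(13)] if $|a|\geq\omega$, $m>\ell(a)$, $k\geq-1$ and $\varphi_m(y)\in[k,k+2]$ for some $y\in K_a$, then $\cU_m(a,k)$ is defined.
\end{enumerate}

\begin{lem}
If $|a|<\omega$, then $K_a$ is finite-dimensional.
\end{lem}

\begin{proof}
As $a\neq o$, the label $a$ involves a cell $U$ of level $\ell(a)$. Let $n\leq\ell(a)$. The compact set $\overline{U}\subset V'_n$ meets only finitely many members of $\cO_n$. If $y\in K_a\cap P_n$ and $\lambda_O(y)>0$, then $\Gamma(y)\subset O$ by (5), so $O$ is one of them. By Lemma 2.2(ii), $K_a\cap P_n$ is finite-dimensional.

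For $m>\ell(a)$, let $C_m=\{y_m:y\in K_a\cap K^m\}$. If $y\in K_a\cap K^m$ and $\lambda_O(y_m)>0$, then $\Gamma(y)\subset O$, so $O$ meets all members of $\cF_a$, by (12). By (3) there are at most $c(a)$ such sets $O$, and Lemma 2.2(ii) gives $\dim C_m\leq c(a)$. Therefore the union of the $\sigma$-compact sets $K_a\cap P_m$, $m>\ell(a)$, has dimension $\leq c(a)$. By (D3), so does $K_a\cap K^\infty$, which embeds in the inverse limit of the sets $C_m$. Thus $K_a$ is a finite union of finite-dimensional sets.
\end{proof}

Given two disjoint closed sets in $K$, let $L$ be a partition between them which is generic for all $P_n$, cf. Lemma 2.3. Theorem 1.1 follows from the next lemma, applied to $a=o$.

\begin{lem}
If $|a|\geq\omega$, then $\ind(L\cap K_a)\leq|a|$.
\end{lem}

\begin{proof}
We proceed by induction on $\beta=|a|$. Let $T=L\cap K_a$. By Lemma 3.1 and the inductive assumption,
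\smallskip\begin{enumerate}
\item[(14)] $\ind(L\cap K_b)<\beta$ for each successor $b$ of $a$.
\end{enumerate}
\smallskip
By Lemma 2.1(b), it is enough to find a point $\beta$-regular in $T$ in a given non-trivial continuum $C\subset T$. There are three cases.

\smallskip
\emph{Case 1: $C\cap P_n$ contains a non-trivial continuum for some $n\leq\ell(a)$.} Let $y$ be a point of this continuum and let $U$ be the cell involved in the label $a$. If $(t,z)\in Z_n$ and $t\in T\setminus P_n$, then $B_n(z)$ contains $\Gamma(t)$, by (10), and hence it meets $\overline{U}$. So $z\in W_n(U)$, cf. (9). By Lemma 2.4(a), $y$ has arbitrarily small neighbourhoods in $T$ with finite-dimensional boundaries.

\smallskip
\emph{Case 2: $C\cap P_m$ contains a non-trivial continuum for some $m>\ell(a)$.} Let $y$ be a point of this continuum, and choose an integer $k\geq-1$ with $k<\varphi_m(y)<k+2$. Let $N$ be any open neighbourhood of $y$ with $\varphi_m(\overline{N})\subset(k,k+2)$. By (13), $\cU_m(a,k)$ is defined, and by (6) the open sets
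$$G_U=\{z\in V_m:B_m(z)\subset U\}\subset W_m(U),\qquad U\in\cU_m(a,k),$$
cover $g_m^{-1}([k,k+2])$. Let $(t,z)\in Z_m$. By (11) and (9), if $t\in U^0$ then $z\notin G_U$, and if $t\in U^1$ then $z\in W_m(U)$. Lemma 2.4(b) gives a neighbourhood $S\subset N$ of $y$ in $T$ whose boundary misses $U^0\cup U^1$ for some $U\in\cU_m(a,k)$. This boundary lies in $L\cap K_b$, where $b=(a,m,k,U)$. By (14), $y$ is $\beta$-regular.

\smallskip
\emph{Case 3: no set $C\cap P_n$ contains a non-trivial continuum.} Compact subsets of the spaces $P_n$ then have nowhere dense traces on each non-trivial continuum $C'\subset C$. By the Baire theorem, $C'\cap K^\infty$ is dense in $C'$.

Let $y\in C\cap K^\infty$, let $N$ be an open neighbourhood of $y$ in $T$, and let $C'\subset C\cap N$ be a non-trivial continuum containing $y$. As $\gamma$ is injective, there is $m>\ell(a)$ such that all cells of level $m$ have diameter less than $\diam\gamma(C'\cap K^\infty)$. Let $k\geq-1$ be the integer with $k<\min\varphi_m(C')\leq k+1$, and pick $t\in C'\cap K^\infty$ with $\varphi_m(t)<k+2$.

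By (13), (6) and (10), $\gamma(t)$ lies in two members of $\cU_m(a,k)$ with disjoint boundaries. For one of them, $U$, we have $\gamma(y)\notin\Fr U$, that is, $y\in U^0\cup U^1$. Both these sets meet $C'$, since $t\in U^1$ and $\gamma(C'\cap K^\infty)\not\subset\overline{U}$. Let $G$ be the trace on $T$ of the one which does not contain $y$. By Lemma 2.1(a), $y$ has a closed neighbourhood $S\subset N\cap\{\varphi_m>k\}$ in $T$ whose boundary is contained in the boundary of $G$ in $T$. So it lies in $L\cap K_b$, where $b=(a,m,k,U)$. By (14), $y$ is $\beta$-regular.
\end{proof}

\section{Proof of Theorem 1.2}

We begin with compacta of a given dimension ind in which two finite-dimensional sets are hard to separate. They are related to the examples in \cite{Lu1} with a large gap between ind and Ind.

Let us call a finite family of pairs $(A_i,B_i)$ of disjoint closed sets in a compactum \emph{$\xi$-essential} if $\Ind\bigcap_iL_i\geq\xi$ for any partitions $L_i$ between $A_i$ and $B_i$. By the definition of Ind and (D1),
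\smallskip\begin{enumerate}
\item[(1)] removing $r$ pairs from a $\xi$-essential family leaves a $(\xi+r)$-essential family.
\end{enumerate}

\begin{lem}
Let $\omega\leq\beta<\omega_1$.

{\rm (a)} For all $k\geq1$ and $\xi<\kappa(\beta)$, some compactum with $\ind\leq\beta$ has a $\xi$-essential family of $k$ pairs.

{\rm (b)} For all $k\geq1$, some compactum with $\ind\leq\beta+1$ has a $\kappa(\beta)$-essential family of $k$ pairs of finite-dimensional sets.
\end{lem}

\begin{proof}
For $\beta=\omega$, (a) is witnessed by the Euclidean cubes. By (1), (b) for $\beta$ implies (a) for $\beta+1$, and at the limit ordinals (a) follows from the continuity of $\kappa$. It remains to derive (b) from (a), for the same $\beta$.

Let $\xi_1<\xi_2<\cdots$ converge to $\kappa(\beta)$, and let $Y_j$ be a compactum with $\ind Y_j\leq\beta$ and a $\xi_j$-essential family $(A_i^j,B_i^j)$, $i\leq k+1$. Let $A_i,B_i$ be the $i$th pair of opposite faces of $Q$, and let $\pi_j:Y_j\to Q$ take $A_i^j$ into $A_i$ and $B_i^j$ into $B_i$, for $i\leq k+1$.

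We apply Lemma 2.2 with $V=V'=Q$ and a finite cover $\cO$, no member of which meets both $A_i$ and $B_i$, $i\leq k+1$. We get $q:Q\to P$, where $P$ is a finite-dimensional compactum and $q(A_i)\cap q(B_i)=\emptyset$ for $i\leq k+1$. In the product of $P$ and the one-point compactification of $\bigoplus_jY_j$, let $K$ be the union of $P\times\{\infty\}$ and the graphs of the maps $q\circ\pi_j$. Thus $K$ is a compactum, the union of $P$ and of disjoint closed-and-open copies of the spaces $Y_j$. The assumptions of 2.5 hold for $K'=K$ and
$$Z=\{(q(z),z):z\in Q\}\cup\bigcup_j\{(t,\pi_j(t)):t\in Y_j\}.$$
Let $L$ be a partition in $K$ between $q(A_{k+1})$ and $q(B_{k+1})$, generic for $P$.

Each continuum in $L$ lies in $P$ or in some $Y_j$, and the points of $Y_j$ are $\beta$-regular in every subspace of $K$ containing them. If $W\subset Q$ is small and closed, Lemmas 2.4(a) and 2.1(b) show therefore that $T_W=L\cap p(\pi^{-1}(W))$ has $\ind\leq\beta$. Let us cover $Q$ by finitely many open sets $G_i$ with small closures $W_i$, and apply Lemma 2.4(b) to $T=L$, $D_i^0=K\setminus p(\pi^{-1}(W_i))$ and $D_i^1=\emptyset$. We find that each point of a non-trivial continuum in $L\cap P$ has arbitrarily small neighbourhoods in $L$ with the boundary in one of the sets $T_{W_i}$. By Lemma 2.1(b), $\ind L\leq\beta+1$.

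Finally, let $L_i$ be a partition in $L$ between the finite-dimensional sets $L\cap q(A_i)$ and $L\cap q(B_i)$, $i\leq k$. By (D1), there are partitions $L'_i$ in $K$ between $q(A_i)$ and $q(B_i)$ with $L'_i\cap L\subset L_i$. Each neighbourhood of $q(A_i)$ in $K$ contains almost all sets $A_i^j$, and likewise for $q(B_i)$. So, for almost all $j$, the sets $L'_1,\ldots,L'_k,L$ cut out in $Y_j$ partitions between the pairs of the $\xi_j$-essential family. Hence $\Ind\bigcap_iL_i\geq\xi_j$ for almost all $j$, and $\Ind\bigcap_iL_i\geq\kappa(\beta)$.
\end{proof}

Let us fix $\alpha\geq\omega$. For each $\beta<\alpha$ and $s\geq1$ there are a compactum $Y$ with $\ind Y\leq\alpha$ and disjoint nonempty closed finite-dimensional sets $J_0,J_1\subset Y$, which are singletons if $\alpha=\omega$, such that
\smallskip\begin{enumerate}
\item[(2)] no partition in $Y$ between $J_0$ and $J_1$ is a union of $s$ compacta with $\ind\leq\beta$.
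\end{enumerate}
\smallskip
For $\alpha=\omega$ we take two points in the cube $[0,1]^{\beta+2}$. For $\alpha>\omega$ we may assume that $\beta\geq\omega$. Then Lemma 4.1(b) with $k=s+1$, and (1), provide a $(\kappa(\beta)+s)$-essential pair, and (2) follows from (D6).

Let $u:Y\to[0,1]$ be continuous, with $u^{-1}(0)=J_0$ and $u^{-1}(1)=J_1$, let $\tau(t)$ be the distance from $t$ to the even integers, and let
$$T(\beta,s)=\{(y,t)\in Y\times[0,\infty):u(y)=\tau(t)\}.$$
This is a chain of copies of $Y$, glued alternately along $J_1$ and $J_0$. For each integer $i\geq0$, let $\sigma_i$ be the embedding of $Y$ onto the part $\{i\leq t\leq i+1\}$ of $T(\beta,s)$, inverse to the projection. The projection to $Y$ is finite-to-one on each compact set $\{t\leq n\}$, so $\ind T(\beta,s)\leq\alpha$, by (D4).

We define $X$ by adding a point $x_0$ to the topological sum of the countably many spaces $T(\beta,s)$. The $n$th basic neighbourhood of $x_0$ consists of $x_0$ and the points with $t>n$ in all the summands. The space $X$ is regular and second countable, and $X\setminus\{x_0\}$ is locally compact. The boundary of the $n$th basic neighbourhood lies in the set $\{t=n\}$, a topological sum of finite-dimensional compacta, which is discrete if $\alpha=\omega$. So this boundary has $\ind<\alpha$, and $\ind X\leq\alpha$.

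Suppose that $X$ is contained in a compactum $E$ with $\ind E\leq\alpha$, and let $\rho$ be the distance from $x_0$ in $E$. There are $c>0$ and $n\geq1$ such that $\rho\geq c$ on $\{t=0\}$ and $\rho\leq c/2$ on $\{t=n\}$. Using disjoint subintervals of $(c/2,c)$, we get pairwise disjoint partitions $M_0,\ldots,M_{n+1}$ in $E$ between $\{\rho\leq c/2\}$ and $\{\rho\geq c\}$, each a finite union of compacta with $\ind<\alpha$. Thus, for some $s$ and $\beta<\alpha$,
\smallskip\begin{enumerate}
\item[(3)] $M=M_0\cup\cdots\cup M_{n+1}$ is a union of $s$ compacta with $\ind\leq\beta$.
\end{enumerate}
\smallskip
Let $\chi_l:E\setminus M_l\to\{0,1\}$ be continuous, equal to $0$ on $\{t=0\}$ and to $1$ on $\{t=n\}$.

We now consider the summand $T(\beta,ns)$, with its $Y,J_0,J_1$ and $\sigma_i$. By (3), the set $M^\star=\bigcup_{i<n}\sigma_i^{-1}(M)$ is a union of $ns$ compacta with $\ind\leq\beta$. Let us split $Y\setminus M^\star$ into finitely many disjoint open sets $\Omega$, on each of which all functions $\chi_l\circ\sigma_i$, $l\leq n+1$, $i<n$, are constant. Then
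\smallskip\begin{enumerate}
\item[(4)] no set $\overline{\Omega}$ meets both $J_0$ and $J_1$.
\end{enumerate}
\smallskip
Indeed, let $y_0\in\overline{\Omega}\cap J_0$ and $y_1\in\overline{\Omega}\cap J_1$. For $0\leq i\leq n$, let $v_i=(y_0,i)$ if $i$ is even and $v_i=(y_1,i)$ if $i$ is odd. One of the $n+2$ disjoint sets $M_l$ misses these $n+1$ points. Since $v_i$ and $v_{i+1}$ are both in the closure of $\sigma_i(\Omega)$, we get $\chi_l(v_i)=\chi_l(v_{i+1})$ for all $i<n$. But $\chi_l(v_0)=0$ and $\chi_l(v_n)=1$.

Let $\Omega_0$ be the union of the sets $\Omega$ whose closures meet $J_0$, and let $\Omega_1$ be the union of the remaining ones. By (4), there are disjoint open sets $N_0\supset J_0$ and $N_1\supset J_1$ in $Y$ with $N_0\cap\Omega_1=N_1\cap\Omega_0=\emptyset$. The complement of the disjoint open sets $\Omega_0\cup N_0$ and $\Omega_1\cup N_1$ is a partition between $J_0$ and $J_1$ contained in $M^\star$. This contradicts (2), with $ns$ in place of $s$.

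Hence $X$ has no compactification with $\ind\leq\alpha$. By Theorem 1.1 and the theorem of Hurewicz, this also excludes $\ind X<\alpha$, and Theorem 1.2 is proved.

\section{Comments}

\subsection{Compacta containing all spaces of a given dimension.}
For each infinite countable $\alpha$ there is a universal space in the class of spaces with $\ind\leq\alpha$, cf. \cite{P1}. Applying Theorem 1.1 to it, we obtain a single compactum with $\ind\leq\alpha+1$ which contains topologically all spaces with $\ind\leq\alpha$. By Theorem 1.2, no compactum with $\ind\leq\alpha$ has this property.

\subsection{The dimension Ind of compactifications.}
By (D6), the partitions in Theorem 1.1 have $\Ind\leq\kappa(\alpha)$. So each space with $\ind=\alpha\geq\omega$ has a compactification with $\Ind\leq\kappa(\alpha)+1$. In particular, a space with $\ind=\omega$, for which Ind need not be defined, has a compactification with $\Ind\leq\omega+1$.

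\subsection{A question.}
Let $X$ have the transfinite dimension ind, and let $F_1,F_2,\ldots$ be closed in $X$. The construction in section 3 controls, at each step, only a locally finite family of closed sets. We do not know if $X$ always has a compactification in which $\ind\overline{F_i}\leq\ind F_i+1$ for all $i$ simultaneously.

\end{document}
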